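\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tri}{\null\hfill$\triangle$}
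\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\it #2}\medskip\par\noindent}

\begin{document}

\title{Marked vertical lines and Fulton--MacPherson spaces of diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bottman and Oblomkov compactified the moduli space of marked vertical lines in $\bC^2$ by a proper variety $\ol{2M}_\bn$ with toric singularities, which maps to $\ol M_{0,r+1}$.
We show that $\ol{2M}_\bn$ represents a functor of screens, that its singularities are terminal and lci, and that the map to $\ol M_{0,r+1}$ is flat and becomes semistable on a canonical small resolution.
We deduce this from a Fulton--MacPherson construction for diagrams of smooth varieties indexed by an arbitrary finite poset.
All the resulting spaces have toric singularities and small resolutions, and we determine exactly which of them are smooth, lci, or Gorenstein.
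\end{abstract}

\maketitle

\section{Introduction}

The 2-associahedra were introduced by Bottman in \cite{B1}, and realized in \cite{B2} by compactified spaces of marked vertical lines in $\bR^2$.
Their complex counterparts $\ol{2M}_\bn$ are due to Bottman and Oblomkov \cite{BO}.
For $\bn\in\bZ_{\geq0}^r\setminus\{\mathbf 0\}$, the space $\ol{2M}_\bn$ compactifies the configurations of $r$ vertical lines in $\bC^2$, with $n_i$ points on the $i$-th line, modulo translations and dilations.
By \cite[Thm.~1.1]{BO}, it is a proper variety with toric singularities and has a forgetful morphism $\pi$ to $\ol M_{0,r+1}$.

We sharpen both the description of the singularities and the description of $\pi$.
A resolution is \emph{small} if it contracts no divisor.
A morphism between smooth varieties with simple normal crossings (snc) boundaries is \emph{semistable} \cite{AK} if, in local coordinates adapted to the boundaries, it has the form $t_j=\prod_{i\in S_j}z_i$ with the $S_j$ nonempty and disjoint.
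We omit the case $r=1$, where $\ol{2M}_\bn$ is a moduli space of stable rational curves.

\begin{theorem}
\label{thm:lines}
Fix $r\geq2$ and $\bn\in\bZ_{\geq0}^r\setminus\{\mathbf 0\}$.
\begin{enumerate}
\item[(a)] $\ol{2M}_\bn$ represents the functor of compatible screens described in \S\ref{s:lines}.
It is a normal projective local complete intersection with terminal singularities, and it is smooth if and only if $|\bn|\leq3$.
\item[(b)] $\pi$ is a composition of $|\bn|-1$ flat projective families of connected nodal curves of genus $0$.
In particular it is flat, with reduced lci fibers.
\item[(c)] There is a projective small resolution $\wt{2M}_\bn\to\ol{2M}_\bn$ with snc boundary, equivariant for relabelings, such that $\wt{2M}_\bn\to\ol M_{0,r+1}$ is semistable.
It is an iterated blowup of $\bP^{r+|\bn|-3}$ along smooth centers.
\end{enumerate}
\end{theorem}

\noindent
Thus semistable reduction for $\pi$ requires no change of base and no new divisor.

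In \cite[\S4]{BO}, an extension from $\bC^2\to\bC$ to any smooth morphism is announced without proofs, together with the lci property.
We carry out this extension for diagrams of any shape.
Fix an algebraically closed field $k$ and a finite poset $\Lambda$.
A \emph{diagram} consists of objects $X_p$, $p\in\Lambda$, and compatible maps $X_p\to X_q$ for $q\leq p$.
A diagram $X$ of separated $k$-schemes of finite type is \emph{submersive} if $\varprojlim X\neq\emptyset$ and each map
\[
X_p\to M_p\coloneqq\varprojlim_{q<p}X_q
\]
is smooth, of constant relative dimension $m_p\geq1$.
For instance, a tower of smooth fibrations is submersive.
We call $\Lambda$ a \emph{forest} if each set $\{q:q\leq p\}$ is a chain.

A \emph{type} is a diagram $N$ of finite, possibly empty, sets.
An element $a\in N_p$ has \emph{level} $p$ and \emph{images} $a_q\in N_q$ for $q\leq p$; these include $a$ itself.
Let $X^N$ be the scheme of maps of diagrams $N\to X$.
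The \emph{configuration space} is the open subset where every $N_p\to X_p$ is injective.

A \emph{congruence} $E$ on $N$ is an equivalence relation on each $N_p$, such that equivalent elements have equivalent images.
Its \emph{blocks} are the classes with at least two elements.
Subsets $F\subset N_q$ and $F'\subset N_{q'}$ are \emph{linked} if some element of $N$ has an image in $F$ and an image in $F'$.
The \emph{link graph} $\Gamma_E$ has the blocks as vertices, with distinct blocks adjacent when they are linked.
We call $E$ \emph{connected} if $\Gamma_E$ is nonempty and connected, and we write $\chi(\Gamma_E)$ for the Euler characteristic of the clique complex.

\begin{theorem}
\label{thm:diagrams}
Let $X$ be a submersive diagram and $N$ a type.
The Fulton--MacPherson space $X[N]\to X^N$ of Definition~\ref{def:XN} has the following properties.
\begin{enumerate}
\item[(a)] $X[N]$ is normal, with toric singularities.
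It has a canonical projective small resolution $\wt X[N]$ with snc boundary, which is an iterated blowup of $X^N$ along smooth centers.
\item[(b)] $X[N]$ is
\begin{itemize}
\item smooth if and only if $\Gamma_E$ is complete for every connected $E$;
\item lci if and only if $\Gamma_E$ is chordal for every $E$;
\item Gorenstein if and only if it is $\bQ$-Gorenstein, if and only if $\chi(\Gamma_E)=1$ for every connected $E$. In this case it is terminal.
\end{itemize}
\item[(c)] If $\Lambda$ is a forest, then $X[N]$ is lci and terminal for every $N$.
Otherwise, there is an $N$ for which $X[N]$ is not $\bQ$-Gorenstein.
\item[(d)] If $\Lambda$ is a forest, then $X[N]$ represents the functor of compatible screens.
For every truncation $N'$ of $N$ (see \S\ref{s:forests}), $X[N]\to X[N']$ is flat with reduced lci fibers, and $\wt X[N]\to\wt X[N']$ is semistable.
\end{enumerate}
\end{theorem}

When $\Lambda$ is a point, $X[N]$ is the space of Fulton and MacPherson \cite{FM}.
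The functor of screens is theirs, and its punctual form is due to Chen, Gibney, and Krashen \cite{CGK}.
Adding one point at a time follows Knudsen \cite{Kn} and \cite{FM}.
The closest precedent for our resolution is Zahariuc's \cite{Z}.
He showed that the space of stable scaled lines \cite{MW}, which corresponds to $\bn=(n,0)$, has a wonderful model in the sense of \cite{DP,Li} as a small resolution, and he records that this space is lci.
In that case the target of $\pi$ is a point.
A polyhedral analogue is the smooth triangulation, with no new rays, of the velocity fans of Backman, Bottman, and Poliakova \cite{BBP}.
Our local models are the affine toric varieties of posets.
Their smoothness was studied in \cite{PRW}, and their Gorenstein property by Hallam and Machacek \cite{HM}, whose criterion in terms of the M\"obius function is a local relative of the last criterion in (b).

The paper is organized as follows.
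\begin{enumerate}
\item[\bf\S\ref{s:construction}:]
We define $X[N]$, construct toric charts, and show that $\wt X[N]$ is a small resolution.

\medskip

\item[\bf\S\ref{s:singularities}:]
We read off the singularities of $X[N]$ from the link graphs.

\medskip

\item[\bf\S\ref{s:forests}:]
For forests, we identify the functor of points and analyze the forgetful morphisms.

\medskip

\item[\bf\S\ref{s:lines}:]
We identify $\ol{2M}_\bn$ with a fiber of $X[N]\to X^N$ and prove Thm.~\ref{thm:lines}.

\medskip

\item[\bf\S\ref{s:examples}:]
We give examples, including one showing that the submersive hypothesis cannot be dropped.
\end{enumerate}

\section{Construction of $X[N]$ and of a small resolution}
\label{s:construction}

This section proves the first part of Thm.~\ref{thm:diagrams}.
Points are always closed points.

\begin{proof}[Proof of Thm.~\ref{thm:diagrams}(a)]
Lemma~\ref{lem:etale} reduces us to a linear model.
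For that model, Lemma~\ref{lem:chart} gives normal toric charts, and Lemma~\ref{lem:small} gives the resolution.
\end{proof}

\subsection{Definition of $X[N]$}

If $c\in N_p$ is an image of no other element, then
\begin{align}
\label{eq:add}
X^N=X^{N\setminus c}\times_{M_p}X_p.
\end{align}
Hence $X^N$ is smooth, though possibly disconnected.
A congruence $E$ determines a smooth closed subscheme $\Delta_E\coloneqq X^{N/E}$ of $X^N$, whose ideal we denote by $I_E$.
We order congruences by inclusion.
For $x\in X^N$, let $E_x$ be the congruence which identifies $a,b\in N_p$ when $x_a=x_b$.
Then $x\in\Delta_E$ if and only if $E\subset E_x$.

\begin{definition}
\label{def:XN}
A \emph{bracket of level $p$} is a subset $B\subset N$, closed under taking images, such that $B_p\neq\emptyset$ and $B_q=\emptyset$ unless $q\leq p$.
It is \emph{nontrivial} if some $B_q$ has at least two elements.
In that case, identifying the elements of each $B_q$ gives a connected congruence, and we write $\Delta_B$ and $I_B$ for its subscheme and ideal.
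We define
\[
X[N]\coloneqq\Bl_{\prod_BI_B}X^N,
\qquad
\wt X[N]\coloneqq\Bl_{\prod_EI_E}X^N,
\]
where $B$ runs over the nontrivial brackets and $E$ over the connected congruences.
The \emph{boundary} of either space is the complement of the configuration space.
\tri
\end{definition}

Thus $\wt X[N]$ is the blowup of $X[N]$ along $\prod_EI_E$, and automorphisms of $X$ and of $N$ act on both spaces.
For a subdiagram $N'\subset N$, the universal property of blowing up gives forgetful morphisms $X[N]\to X[N']$ and $\wt X[N]\to\wt X[N']$.

\subsection{Reduction to the linear model}

The \emph{linear model} is the diagram with terms $\prod_{q\leq p}\bA^{m_q}$ and with projections as maps.
We denote its spaces by $\bA^N$, $\bA[N]$, $\wt\bA[N]$.
A point of $\bA^N$ consists of an arbitrary vector $y_a\in\bA^{m_p}$ for each $p$ and each $a\in N_p$.
The ideal $I_E$ is generated by the vector space $V_E=\bigoplus_CU_C$, where $C$ runs over the blocks and $U_C$ is spanned by the coordinates of $y_a-y_b$ for $a,b\in C$.
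We use the same notation $V_B$ for a bracket.

\begin{lemma}
\label{lem:etale}
Every $x\in X^N$ has a neighborhood with an \'etale map $\Phi$ to $\bA^N$ such that $\Phi^{-1}\Delta_E=\Delta_E$ for every $E$.
These maps may be chosen to commute with restriction to subdiagrams of $N$.
Up to dilation, every point of $\bA^N$ is in the image of such a map.
\end{lemma}

\begin{proof}
For each $p$ and each $\xi\in x(N_p)$, choose a map $y^\xi$ to $\bA^{m_p}$, defined near $\xi$, such that $X_p\to M_p\times\bA^{m_p}$ is \'etale at $\xi$.
After adding constants, the values $y^\xi(\xi)$ are distinct for distinct $\xi\in x(N_p)$.
Set $\Phi(x')\coloneqq(y^{x_a}(x'_a))_a$.
This map is \'etale at $x$ by \eqref{eq:add} and induction.
It commutes with restriction, and $E_{\Phi(x)}=E_x$.

If $E\not\subset E_x$, then $\Delta_E$ and $\Phi^{-1}\Delta_E$ are empty near $x$.
If $E\subset E_x$, then $\Phi$ restricts on $\Delta_E$ to the corresponding map for $N/E$.
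So the closed immersion $\Delta_E\to\Phi^{-1}\Delta_E$ is \'etale, hence an isomorphism near $x$.

A point of $\varprojlim X$ gives an $x$ which is constant on each $N_p$.
For it we can arrange $\Phi(x)=0$, and then the image of $\Phi$ is a neighborhood of $0$.
\end{proof}

Blowups commute with \'etale base change, and dilations preserve every $\Delta_E$.
So $X[N]$ and $\bA[N]$ have the same \'etale-local singularities, and it suffices to prove Thm.~\ref{thm:diagrams} for the linear model.
We work in this model from now on.

\subsection{Construction of an atlas}
\label{ss:atlas}

Fix $z\in\bA[N]$, with local ring $\cO$.
For $F\subset N_q$ with $|F|\geq2$, let $I_F$ be the ideal of the bracket generated by $F$, and set $\delta(F)\coloneqq I_F\cO$.
This is a nonzero principal ideal, which we think of as the diameter of $F$.
When $|F|=2$ we call $F$ a \emph{pair}.
For a bracket $B$ of level $p$ and any $c\in B_p$, we have
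\begin{align}
\label{eq:IB}
I_B=\sum_{q\leq p}\ \sum_{b\in B_q\setminus\{c_q\}}I_{\{c_q,b\}}.
\end{align}
If $c$ links $F$ and $F'$, it follows that $I_F+I_{F'}$ is the ideal of the bracket generated by $c$, $F$, and $F'$.
In a local ring, a sum of ideals which is principal equals one of the summands.
Hence
\begin{align}
\label{eq:compare}
\text{if $F$ and $F'$ are linked, then $\delta(F)\subset\delta(F')$ or $\delta(F')\subset\delta(F)$.}
\end{align}

\begin{definition}
Adjoin to the set of pairs a symbol $\hat0$, linked to every pair, with $\delta(\hat0)\coloneqq\cO$.
Consider the preorder generated by declaring $e\leq e'$ whenever $e,e'$ are linked and $\delta(e)\supset\delta(e')$.
The \emph{scale poset} $\Sigma$ of $z$ is the associated poset.
We write $[e]$ for the class of $e$, and $[ab]$ for that of $\{a,b\}$.
\tri
\end{definition}

The least element of $\Sigma$ is $\hat0$, and linked pairs have comparable classes.
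If $e\leq e'$ and $\delta(e)=\delta(e')$, then $[e]=[e']$, because every step of a chain from $e$ to $e'$ is reversible.
The inclusions $I_{\{b,b'\}}\subset I_{\{a,b\}}+I_{\{a,b'\}}$ and $I_{\{a_q,b_q\}}\subset I_{\{a,b\}}$ give
\begin{align}
\label{eq:ultra}
[bb']\geq\min\bigl([ab],[ab']\bigr),
\qquad
[a_qb_q]\geq[ab],
\end{align}
whenever the sets involved are pairs.

For a finite poset $P$, let $R_P$ be the subring of $k[t_s^{\pm1}:s\in P]$ generated by the ratios $t_{s'}/t_s$ with $s<s'$.
Their exponent vectors are the columns of the incidence matrix of a directed graph, which is totally unimodular.
So they generate a saturated monoid, and $\Spec R_P$ is a normal toric variety.
In $R_\Sigma$ we may set $t_{\hat0}=1$, since all generators have degree $0$.

The next lemma uses a variant of the adapted bases of \cite{DP}.
Choose a total order on each $N_p$.
If $c\in N_p$ is first, set $\eta_c\coloneqq y_c$ and $s(c)\coloneqq\hat0$.
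Otherwise use \eqref{eq:compare} to choose an earlier $c^*\in N_p$ with $\delta(\{c,c^*\})$ smallest, and set $\eta_c\coloneqq y_c-y_{c^*}$ and $s(c)\coloneqq[cc^*]$.
The components $\eta_c^i$ form a system of linear coordinates on $\bA^N$.

\begin{lemma}
\label{lem:chart}
For each $s\in\Sigma\setminus\{\hat0\}$, some coordinate $t_s=\eta_c^i$ with $s(c)=s$ generates $\delta(s)$.
For the other coordinates set $u_c^i\coloneqq\eta_c^i/t_{s(c)}$.
These functions identify a neighborhood of $z$ with an open subset of $\Spec R_\Sigma[u]$.
Near $z$ we have $I_e=(t_{[e]})$ for each pair $e$, and the boundary is the toric boundary $\prod t_s=0$.
Every ratio $t_{s'}/t_s$ with $s<s'$ vanishes at $z$.
\end{lemma}

\begin{proof}
\step{1}{For each pair $e$, $I_e$ lies in the ideal generated by the $\eta_c^i$ with $s(c)\geq[e]$.}
We claim that $y_b-y_a$ is a linear combination of vectors $\eta_c$ with $s(c)\geq[ab]$.
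Suppose $b$ is later than $a$, and write $y_b-y_a=\eta_b+(y_{b^*}-y_a)$.
We have $s(b)\geq[ab]$ by the choice of $b^*$.
If $b^*\neq a$, then \eqref{eq:ultra} gives $[ab^*]\geq[ab]$.
The claim follows by induction on $b$.
Now apply it to the images of $e$ and use the second part of \eqref{eq:ultra}.

\step{2}{We prove the lemma.}
Each coordinate in Step 1 lies in $\delta(s(c))\subset\delta(e)$.
So one of them generates $\delta(e)$, and for that one $s(c)=[e]$.
This gives the $t_s$.
Together with the $u_c^i$ they are algebraically independent, and inside the function field we have
\[
k[\bA^N]\subset R_\Sigma[u]\subset\cO.
\]
Let $\cR$ be the localization of $R_\Sigma[u]$ at the prime lying under the maximal ideal of $\cO$.
By Step 1, $t_{[e]}^{-1}I_e\cR$ is an ideal of $\cR$.
It generates the unit ideal of $\cO$, so $I_e\cR=t_{[e]}\cR$.
The pairs in \eqref{eq:IB} are linked to one another, so their classes form a chain, and therefore each $I_B\cR$ is principal.

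The universal property of blowing up now gives $\Spec\cR\to\bA[N]$.
Its composition with $\Spec\cO\to\Spec\cR$ is the canonical map, since the two agree at the generic point.
Hence $\cO\subset\cR$, so $\cO=\cR$.
Finally, $s<s'$ implies $\delta(s)\neq\delta(s')$, which is the last assertion.
\end{proof}

\subsection{$\wt X[N]$ is a small resolution}

Let $\mathcal S$ be a finite set of proper linear subspaces of a vector space $Y$, closed under intersection.
A subset $\mathcal G\subset\mathcal S$ is a \emph{building set} if every $S\in\mathcal S$ is the transverse intersection of the minimal members of $\mathcal G$ containing it.

\medskip
\noindent
{\bf Theorems 1.2 and 1.3 and \S2.3, \cite{Li}.}
{\it The blowup of $Y$ along the product of the ideals of a building set $\mathcal G$ is smooth.
It is obtained by blowing up the dominant transforms of the members of $\mathcal G$ in order of increasing dimension, and these centers are smooth.
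The resulting divisors, one for each member, form an snc divisor, which is the preimage of $\bigcup\mathcal G$.}

\begin{lemma}
\label{lem:small}
The $\Delta_E$ with $E$ connected form a building set, and $\wt\bA[N]\to\bA[N]$ is a small resolution.
The boundary divisor $D_E\subset\wt\bA[N]$ associated to a connected $E$ satisfies
\begin{align}
\label{eq:ord}
\ord_{D_E}(I_{E'})=
\begin{cases}
1,&E'\subset E,\\
0,&\text{otherwise,}
\end{cases}
\end{align}
for every nontrivial congruence $E'$.
\end{lemma}

\begin{proof}
The $\Delta_E$ with $E$ nontrivial are closed under intersection.
A block is linked to every block containing one of its images.
Hence each component of $\Gamma_E$ is the set of blocks of a congruence $E_i$.
The $E_i$ are the maximal connected congruences contained in $E$, and $V_E=\bigoplus_iV_{E_i}$.
So we have a building set.
By the quoted theorem, $\wt\bA[N]$ is smooth, and $D_E$ is birational to the exceptional divisor of $\Bl_{\Delta_E}\bA^N$.
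Thus $\ord_{D_E}$ is the order of vanishing along $\Delta_E$, which gives \eqref{eq:ord}.

It remains to show that $D_E$ is not contracted in $\bA[N]$.
A general point of $D_E$ is a pair $(x,[\xi])$, where $x\in\Delta_E$ and $\xi$ is a functional on $V_E$ that is nonzero on each $U_C$.
Suppose $c\in N$ has an image in some block.
The union of the $E$-classes of the images of $c$ is a nontrivial bracket $B$, and $V_B$ is the sum of the $U_C$ over the blocks containing an image of $c$.
Our point maps to $(x,[\xi|_{V_B}])\in\Bl_{\Delta_B}\bA^N$.
So its image in $\bA[N]$ determines $x$, and it determines $\xi|_{U_C+U_{C'}}$ up to a scalar whenever $C,C'$ are linked.
Since $\Gamma_E$ is connected, it determines $[\xi]$.
\end{proof}

\section{The singularities of $X[N]$ via link graphs}
\label{s:singularities}

We say that a block $C'$ lies \emph{under} a different block $C$ if it contains an image of an element of $C$.
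This is a strict partial order, and any set of blocks that is closed downward is the set of blocks of a congruence.
If $C'$ lies under $C$, then every set linked to $C$ is linked to $C'$.
Therefore
\begin{align}
\label{eq:cycle}
\text{in an induced cycle of $\Gamma_E$ of length $\geq4$, no block lies under another.}
\end{align}
Recall that a graph is \emph{chordal} if it has no induced cycle of length $\geq4$.

\begin{proof}[Proof of Thm.~\ref{thm:diagrams}(b) and (c)]
Part (b) is Lemmas~\ref{lem:smooth}--\ref{lem:not_lci}.
If $\Lambda$ is a forest, then two adjacent blocks have comparable levels, so one lies under the other.
By \eqref{eq:cycle} every $\Gamma_E$ is chordal.
So $X[N]$ is lci, hence Gorenstein and terminal.

Otherwise, choose incomparable $q_1,q_2<p$.
For $q\leq p$ let $N_q$ be the set of maps $\{j:q_j\leq q\}\to\{1,2\}$, with images given by restriction, and let the other $N_q$ be empty.
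For each of the four elements of $N_{q_1}\sqcup N_{q_2}$, add a twin at the same level with the same images at lower levels.
The congruence that identifies each of these elements with its twin has a $4$-cycle as its link graph, and this has $\chi=0$.
\end{proof}

\subsection{The smooth and the Gorenstein cases}

For connected $E$, let $\ol D_E\subset\bA[N]$ be the image of $D_E$.
By Lemma~\ref{lem:small} these are the distinct prime components of the boundary.
Let $W_E\subset\bA^N$ be the open set $\{x:E_x\subset E\}$.
Only the $D_{E'}$ with $E'\subset E$ meet its preimage.

Given any congruence $E$, fix $\bar y\in\bA^N$ with $E_{\bar y}=E$, and vectors $\xi_a$ that are distinct at each level.
For positive integers $h(C)$ and scalars $\mu_C\neq0$, we will use the arc
\begin{align}
\label{eq:arc}
y_a(\eps)\coloneqq
\begin{cases}
\bar y_a+\mu_C\,\eps^{h(C)}\xi_a,&a\text{ lies in the block }C,\\
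\bar y_a,&a\text{ lies in no block.}
\end{cases}
\end{align}
Its generic point lies in the configuration space, so it has a limit at $\eps=0$ in each of our blowups.

\begin{lemma}
\label{lem:smooth}
If $E$ is connected and $\Gamma_E$ is not complete, then $\ol D_E$ is not $\bQ$-Cartier over $W_E$, so $\bA[N]$ is singular.
If there is no such $E$, then $\bA[N]=\wt\bA[N]$ is smooth.
\end{lemma}

\begin{proof}
Choose unlinked blocks $C_1,C_2$.
In \eqref{eq:arc} take $h=1$ on these two blocks and $h=2$ on the others.
Let $\mu\coloneqq\mu_{C_2}$ vary, and set all other scalars equal to $1$.

We claim that the limit in $\Bl_{\Delta_B}\bA^N$ is independent of $\mu$ for every bracket $B$.
This is clear if $\bar y\notin\Delta_B$.
If $\bar y\in\Delta_B$, then the blocks meeting $B$ are linked to one another, so $B$ does not meet both $C_1$ and $C_2$.
The leading term of the arc on $V_B$ is then either independent of $\mu$ or proportional to $\mu$, which proves the claim.
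Since $\bA[N]$ embeds in the product of these blowups, the limit in $\bA[N]$ is independent of $\mu$.

The limits in $\Bl_{\Delta_E}\bA^N$ are distinct for distinct $\mu$.
So some fiber of $\wt\bA[N]\to\bA[N]$ over $\bar y$ contains a complete curve that is not contracted in $\Bl_{\Delta_E}\bA^N$.
Over $W_E$, \eqref{eq:ord} shows that $\cO(-D_E)$ is the pullback of $\cO(1)$ from this blowup, so $D_E$ has negative degree on the curve.
If $\ol D_E$ were $\bQ$-Cartier, its pullback would be $D_E$ by smallness, and the degree would be zero.

If $\Gamma_E$ is complete, then $I_E=\sum_CI_C$ is already invertible on $\bA[N]$ by \eqref{eq:compare}.
This gives the last assertion.
\end{proof}

\begin{lemma}
\label{lem:gor}
If $\chi(\Gamma_E)=1$ for every connected $E$, then $\bA[N]$ is Gorenstein and terminal.
Otherwise it is not $\bQ$-Gorenstein.
\end{lemma}

\begin{proof}
\step{1}{The divisor $\sum_E\chi(\Gamma_E)\ol D_E$ is Cartier.}
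Let $\cK$ run over the nonempty collections of pairwise linked sets, each of which is contained in one level and has at least two elements.
By \eqref{eq:compare}, $I_\cK\coloneqq\sum_{F\in\cK}I_F$ is invertible on $\bA[N]$.
By \eqref{eq:ord}, its order along $\ol D_E$ is $1$ if each $F\in\cK$ lies in a block of $E$, and is $0$ otherwise.
So the Cartier divisor $\sum_\cK(-1)^{|\cK|-1}\operatorname{div}I_\cK$ has coefficient $\chi(\Gamma'_E)$ along $\ol D_E$.
Here $\Gamma'_E$ is the graph of links among all subsets of blocks with at least two elements.
If $F$ is a proper subset of a block $C$, then its neighbors span a cone with apex $C$, so deleting $F$ does not change $\chi$.
Deleting these vertices one at a time gives $\chi(\Gamma'_E)=\chi(\Gamma_E)$.

\step{2}{We prove the lemma.}
By Lemma~\ref{lem:chart} and Hochster's theorem that normal toric varieties are Cohen--Macaulay \cite{Ho}, $\bA[N]$ is Cohen--Macaulay.
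Its canonical divisor is locally equivalent to $-\sum_E\ol D_E$.
If every $\chi(\Gamma_E)$ equals $1$, then $\bA[N]$ is Gorenstein by Step 1.
The small resolution is then crepant.
Every divisor exceptional over $\bA[N]$ is also exceptional over the smooth variety $\wt\bA[N]$, so it has positive discrepancy.

Otherwise choose a minimal connected $E$ with $\chi(\Gamma_E)\neq1$.
If $\bA[N]$ were $\bQ$-Gorenstein, then $\sum_{E'}(\chi(\Gamma_{E'})-1)\ol D_{E'}$ would be $\bQ$-Cartier.
Over $W_E$ this is a nonzero multiple of $\ol D_E$.
Since $\Gamma_E$ is not complete, this contradicts Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{The lci case}

An \emph{$n$-crown} in a poset, for $n\geq2$, consists of distinct elements $s_i,s_i'$, $i\in\bZ/n$, among which the only strict relations are $s_i<s_i'$ and $s_{i+1}<s_i'$.
Its order complex is a circle.

\medskip
\noindent
{\bf Theorem (Kelly--Rival, \cite{KR}).}
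{\it A finite lattice $L$ with no $n$-crown for $n\geq3$ is dismantlable: it has a chain of sublattices $L_1\subset L_2\subset\cdots\subset L_{|L|}=L$ with $|L_i|=i$.}

\begin{lemma}
\label{lem:lci}
If every $\Gamma_E$ is chordal, then $\bA[N]$ is lci.
\end{lemma}

\begin{proof}
Fix a point with scale poset $\Sigma$, and form $L$ by adjoining a greatest element $\hat1$.

\step{1}{If $L$ is a dismantlable lattice, then $R_\Sigma$ is lci.}
Set $P_i\coloneqq L_i\setminus\{\hat1\}$, and suppose $P_i=P_{i-1}\sqcup\{s\}$.
Since $L_{i-1}$ is a sublattice, $s$ has at most one lower cover $s_-$ and at most one upper cover $s_+$ in $P_i$.
The ring $R_{P_i}$ is generated over $R_{P_{i-1}}$ by those of $\zeta\coloneqq t_s/t_{s_-}$ and $\omega\coloneqq t_{s_+}/t_s$ that exist.
If both exist, the only relation is $\zeta\omega=t_{s_+}/t_{s_-}$, because $1$ and the positive powers of $\zeta$ and of $\omega$ have distinct degrees in $t_s$.
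Otherwise there is no relation.
So each extension is flat with lci fibers, and the claim follows by induction.

\step{2}{If $L$ is not a dismantlable lattice, then $\Sigma\setminus\{\hat0\}$ contains a crown in which each $s_i'$ is a minimal upper bound of $s_i,s_{i+1}$.}
If $L$ is not a lattice, then some two elements have two distinct minimal upper bounds, which gives a $2$-crown.
If $L$ is a lattice, take an $n$-crown with $n\geq3$ and replace each $s_i'$ by $s_i\vee s_{i+1}$.
A crown cannot contain $\hat0$ or $\hat1$.

\step{3}{A crown as in Step 2 gives a congruence whose link graph is not chordal.}
Let $Q$ be the set of $s\in\Sigma$ with $s_i\leq s\leq s_j'$ for some $i,j$.
By minimality, an element of $Q$ other than the $s_j'$ lies above exactly one $s_i$.
Sending it to that $s_i$, and fixing the $s_j'$, is an order-preserving retraction of $Q$ onto the crown.

By the definition of $\Sigma$, there is a cyclic sequence of pairs $(e_j)$, with consecutive terms linked, whose classes rise monotonically from $s_1$ to $s_1'$, fall to $s_2$, rise to $s_2'$, and so on.
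The loop $([e_j])$ in the order complex of $Q$ retracts to a loop winding once around the crown.
So it is not null-homotopic.

Declare distinct $a,b$ of the same level to be equivalent if $[ab]\geq s_i$ for some $i$.
By \eqref{eq:ultra} this defines a congruence $E$.
Also by \eqref{eq:ultra}, the classes of the pairs in a block $C$ have a least element $\rho(C)$, and for every $a\in C$ it is attained by a pair containing $a$.
In particular, linked blocks have comparable values of $\rho$.

Let $C_j$ be the block containing $e_j$, and let $\Gamma$ be the subgraph of $\Gamma_E$ induced on these blocks.
We have $s_i\leq\rho(C_j)\leq[e_j]$ for some $i$, so $\rho(C_j)\in Q$.
Thus $\rho$ is a simplicial map from the clique complex of $\Gamma$ to the order complex of $Q$.
If $c$ links $e_j$ and $e_{j+1}$, then each of
\[
[e_j],\quad[e_{j+1}],\quad\rho(C_j),\quad\rho(C_{j+1})
\]
is the class of a pair containing an image of $c$.
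These four elements therefore lie in one simplex, and the loops $([e_j])$ and $(\rho(C_j))$ are homotopic.
So the closed walk $(C_j)$ is not null-homotopic in the clique complex of $\Gamma$.
In a chordal graph every cycle can be cut into triangles along chords.
Hence $\Gamma$, and so $\Gamma_E$, is not chordal.

By hypothesis $L$ is therefore a dismantlable lattice, and Step 1 and Lemma~\ref{lem:chart} finish the proof.
\end{proof}

\begin{lemma}
\label{lem:not_lci}
If some $\Gamma_E$ is not chordal, then $\bA[N]$ is not lci.
\end{lemma}

\begin{proof}
Let $C_1,\ldots,C_n$ be an induced cycle with $n\geq4$.
Shrink $E$ so that its blocks are the $C_i$ and the blocks under them.
By \eqref{eq:cycle}, no $C_i$ now lies under another block.
In \eqref{eq:arc} take $h=1$ on $C_1$ and $C_3$, $h=2$ on the other $C_i$, and $h=3$ on all remaining blocks.
Let $z\in\bA[N]$ be the limit, with scale poset $\Sigma$.

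Along the arc, $I_e$ has order $h(C)$ if the pair $e$ lies in a block $C$, and order $0$ otherwise.
For linked pairs, these orders determine the inclusions in \eqref{eq:compare}.
So the order is strictly increasing on $\Sigma$, and only $\hat0$ has order $0$.
There are two classes $s_1,s_2$ of order $1$, coming from $C_1$ and $C_3$.
There are two classes $s_1',s_2'$ of order $2$, coming from $C_2$ and from the path $C_4,\ldots,C_n$.
We have $\hat0<s_i<s_j'$ for all $i,j$, and these six relations are covers.

Use Lemma~\ref{lem:chart} to write the local ring at $z$ as $S/J$.
Here $(S,\fm)$ is a localized polynomial ring in the $u$'s and in one variable for each cover of $\Sigma$.
A product of cover ratios that equals $t_{s'}/t_s$ comes from a chain from $s$ to $s'$, and no nonempty product equals $1$.
So no cover ratio is a product of others, and the binomial ideal $J$ lies in $\fm^2$.
The matrix of cover ratios
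\[
\begin{pmatrix}
t_{s_2}&t_{s_1'}/t_{s_1}&t_{s_2'}/t_{s_1}\\
t_{s_1}&t_{s_1'}/t_{s_2}&t_{s_2'}/t_{s_2}
\end{pmatrix}
\]
has rank one, so $J$ contains the three maximal minors of a $2\times3$ matrix of variables.
They are linearly independent modulo $\fm^3\supset\fm J$, so they belong to a minimal generating set of $J$.
If $S/J$ were a complete intersection, they would form a regular sequence.
But they generate an ideal of height $2$.
\end{proof}

\section{Screens and forgetful morphisms}
\label{s:forests}

In this section $\Lambda$ is a forest.
An \emph{elementary truncation} of $N$ deletes one element $c\in N_p$, where $N_{p'}=\emptyset$ for all $p'>p$.
A \emph{truncation} is the result of a sequence of these.
For instance, forgetting some or all of the marked points on a collection of lines is a truncation.

\begin{proof}[Proof of Thm.~\ref{thm:diagrams}(d)]
Every type can be truncated to the empty one.
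Representability and the statement about $X[N]\to X[N']$ therefore follow by induction from Lemma~\ref{lem:screens}, since flat morphisms with geometrically reduced lci fibers are closed under composition.
Semistability is Lemmas~\ref{lem:criterion} and~\ref{lem:semistable}.
\end{proof}

\subsection{$X[N]$ represents the functor of screens}

\begin{definition}
Let $h\colon T\to X^N$ be a morphism of schemes.
A \emph{screen} for a nontrivial bracket $B$ is an invertible quotient $h^*I_B\to L_B$, taken up to isomorphism.
A choice of a screen for every such $B$ is \emph{compatible} if, for $B\subset B'$, the map $h^*I_B\to h^*I_{B'}\to L_{B'}$ factors through $L_B$.
\tri
\end{definition}

Since $\Delta_B$ is regularly embedded, screens for $B$ are represented by $\Bl_{\Delta_B}X^N$.
Compatible screens are therefore represented by a closed subscheme $Z[N]$ of the fiber product of these blowups over $X^N$.
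It contains $X[N]$ as the closure of the configuration space.
Its formation commutes with the \'etale maps of Lemma~\ref{lem:etale}, so we return to the linear model.

\begin{lemma}
\label{lem:screens}
Let $N'=N\setminus\{c\}$ be an elementary truncation, with $c\in N_p$ and $m\coloneqq m_p$.
If $Z[N']=\bA[N']$, then $Z[N]=\bA[N]$.
Moreover, each local ring of $\bA[N]$, as an algebra over the corresponding local ring $\cO$ of $\bA[N']$, is a localization of
\[
\cO[u_1,\ldots,u_m]
\qquad\text{or}\qquad
\cO[\zeta,\omega,u_2,\ldots,u_m]/(\zeta\omega-\theta),\quad\theta\in\cO.
\]
\end{lemma}

\begin{proof}
Call a bracket \emph{old} if it lies in $N'$.
If $B$ is nontrivial and $B_p=\{c\}$, then $B\setminus\{c\}$ is an old bracket with the same ideal.
This is where we use that $\Lambda$ is a forest: there is a greatest level below $p$.
If $N_p=\{c\}$, it follows that $Z[N]=Z[N']\times\bA^m$, and we are done.
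So assume $N_p'\neq\emptyset$.
Let $\cA$ be the local ring of $Z[N]$ at a point, and $\cO$ the local ring of $\bA[N']$ at its image.

\step{1}{We compare the sizes of brackets.}
The universal screen for $B$ is determined by a $k$-linear map $\phi_B\colon V_B\to\cA$, defined up to a unit, whose image contains a unit.
Choose $\ell_B\in V_B$ and normalize so that $\phi_B(\ell_B)=1$.
Compatibility says that
\begin{align}
\label{eq:compat}
\phi_{B'}|_{V_B}=\phi_{B'}(\ell_B)\,\phi_B\qquad\text{for }B\subset B'.
\end{align}
We adjoin two formal brackets $\top'\subset\top$.
The first is old and contains exactly the old brackets, and the second contains all brackets.
Their spaces $V$ are the affine-linear functions on $\bA^{N'}$ and on $\bA^N$, with $\ell\coloneqq1$ and with $\phi$ given by pullback to $\cA$.
Then \eqref{eq:compat} still holds, by the equations of $\Bl_{\Delta_B}\bA^N$.

For $b\in N_p$, let $\cB_b$ consist of the nontrivial brackets containing $b$, together with $\top$ and, if $b\neq c$, $\top'$.
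This set is closed under unions, and $V_{B\cup B'}=V_B+V_{B'}$ for $B,B'\in\cB_b$.
Write $B\preceq B'$ if $\phi_{B\cup B'}(\ell_{B'})$ is a unit, and in that case set
\[
\lambda_{BB'}\coloneqq\phi_{B\cup B'}(\ell_B)/\phi_{B\cup B'}(\ell_{B'}).
\]
By \eqref{eq:compat} any two members of $\cB_b$ are comparable, and $B\subset B'$ implies $B\preceq B'$.

Suppose $B\preceq B'\preceq B''$ in $\cB_b$, and let $\phi$ be the screen of their union.
By \eqref{eq:compat}, $\phi(\ell_B)=\lambda_{BB'}\phi(\ell_{B'})$ and $\phi(\ell_{B'})=\lambda_{B'B''}\phi(\ell_{B''})$.
One of these three values is a unit, so $\phi(\ell_{B''})$ is a unit.
Restricting to $B\cup B''$ gives
\begin{align}
\label{eq:lambda}
B\preceq B'',\qquad\lambda_{BB''}=\lambda_{BB'}\lambda_{B'B''}.
\end{align}
The screens of old brackets are pulled back from $\bA[N']$, where they are given by $v\mapsto v/\ell_B\in\cO$.
In particular, for old $B\preceq B'$, the ratio $\ell_B/\ell_{B'}$ lies in $\cO$ and maps to $\lambda_{BB'}$.

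\step{2}{We define a local $\cO$-algebra $\cR\subset k(\bA^N)$ and a local homomorphism $f\colon\cR\to\cA$.}
Choose $a\in N_p'$ so that the bracket $H$ generated by $a$ and $c$ is $\preceq$-minimal in $\cB_c$ among all such choices.
Set $H'\coloneqq H\setminus\{c\}$ and $\eta\coloneqq y_c-y_a$.
Then $V_H$ is spanned by $V_{H'}$ and $\eta^1,\ldots,\eta^m$.
\begin{itemize}
\item
Suppose $H'$ is nontrivial and $H\preceq H'$.
Take $\ell_H\coloneqq\ell_{H'}$, and let $\cR_0$ be the polynomial ring over $\cO$ in $u_i\coloneqq\eta^i/\ell_H$.
Define $f(u_i)\coloneqq\phi_H(\eta^i)$.
Set $B_+\coloneqq B_-\coloneqq H'$.

\medskip

\item
Otherwise we may take $\ell_H\coloneqq\eta^1$, after renumbering.
Among the old members of $\cB_a$, let $B_+$ be minimal with $H\preceq B_+$; it exists because $H\preceq\top'$.
Let $B_-$ be maximal with $H\not\preceq B_-$, if there is such a member.
Let $\cR_0$ be generated over $\cO$ by
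\[
\zeta\coloneqq\ell_H/\ell_{B_+},
\qquad
\omega\coloneqq\ell_{B_-}/\ell_H,
\qquad
u_i\coloneqq\eta^i/\ell_H\quad(i\geq2).
\]
As in Step 1 of Lemma~\ref{lem:lci}, the only relation is $\zeta\omega=\ell_{B_-}/\ell_{B_+}\in\cO$.
If there is no $B_-$, we omit $\omega$ and the relation.
Define $f(\zeta)\coloneqq\lambda_{HB_+}$, $f(\omega)\coloneqq\lambda_{B_-H}$, and $f(u_i)\coloneqq\phi_H(\eta^i)$.
This respects the relation by \eqref{eq:lambda}.
\end{itemize}
Let $\cR$ be the localization of $\cR_0$ at the preimage of the maximal ideal of $\cA$.
In both cases, every old $B\in\cB_a$ satisfies $H\preceq B_+\preceq B$ or $B\preceq B_-\preceq H$.
By \eqref{eq:lambda} we have, respectively,
\begin{align}
\label{eq:ratios}
\ell_H/\ell_B\in\cR,\quad f(\ell_H/\ell_B)=\lambda_{HB},
\qquad\text{or}\qquad
\ell_B/\ell_H\in\cR,\quad f(\ell_B/\ell_H)=\lambda_{BH}.
\end{align}

\step{3}{For every nontrivial or formal bracket $B$ and every $v\in V_B$, we have $v/\ell_B\in\cR$ and $f(v/\ell_B)=\phi_B(v)$.}
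Call $B$ \emph{good} if this holds.
Since $f$ is local, goodness does not depend on the choice of $\ell_B$.
Old brackets are good.
The bracket $H$ is good: on the $\eta^i$ this is the definition of $f$, and on $V_{H'}$ it follows from \eqref{eq:compat} and the second case of \eqref{eq:ratios}.
For old $B\in\cB_a$, the same two equations now show that $B\cup H$ is good.
This covers $\top$ and all remaining brackets that contain both $a$ and $c$.

Next, suppose that $B$ contains $c$ and some other element of $N_p$.
By the choice of $a$, we have $H\preceq B$.
So $\phi_B$ is the restriction of $\phi_{B\cup H}$, normalized at $\ell_B$, and $B$ is good.
Finally, if $B_p=\{c\}$, then $B$ has the same screen as an old bracket.

\step{4}{We prove the lemma.}
By Step 3, $\cR$ contains $k[\bA^N]$ and each $I_B\cR$ is generated by $\ell_B$.
This gives a map $\Spec\cR\to\bA[N]$.
Again by Step 3, the composition
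\[
\Spec\cA\to\Spec\cR\to\bA[N]\subset Z[N]
\]
classifies the universal screens, so it is the canonical map.
Hence the ideal of $\bA[N]$ in $\cA$ is zero, and $Z[N]=\bA[N]$.
We now have $\cA\subset\cR$ inside their common fraction field, and $f$ is the identity on $\cA$.
Clearing denominators shows that $f$ is the identity on $\cR$, so $\cR=\cA$.
\end{proof}

\subsection{The resolved forgetful morphisms are semistable}

\begin{lemma}
\label{lem:criterion}
Let $f\colon U\to U'$ be a morphism of smooth varieties with snc boundaries $\partial,\partial'$, such that $f^{-1}\partial'\subset\partial$.
Suppose that {\rm(i)} the divisor $f^*\partial'$ is reduced, and {\rm(ii)} $f^*\Omega^1_{U'}(\log\partial')\to\Omega^1_U(\log\partial)$ is injective at every point.
Then $f$ is semistable.
\end{lemma}

\begin{proof}
Fix a point of $U$, local equations $z_i$ for the components of $\partial$ through it, and coordinates $t_j$ adapted to $\partial'$ and centered at its image.
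By (i), the boundary coordinates $t_j$ pull back to units times products of disjoint nonempty sets of the $z_i$.
Absorb the units into the $z_i$.
At our point, the $dz_i$ vanish in $\Omega^1_U(\log\partial)$.
So by (ii), the differentials of the remaining $f^*t_j$ are independent modulo the $dz_i$.
These functions and the $z_i$ therefore extend to a coordinate system.
\end{proof}

\begin{lemma}
\label{lem:semistable}
For a truncation $N'$ of $N$, the morphism $f\colon\wt\bA[N]\to\wt\bA[N']$ satisfies {\rm(i)} and {\rm(ii)}.
\end{lemma}

\begin{proof}
\step{1}{If $E$ is connected, then $E|_{N'}$ is connected or has no blocks.}
We may assume $N'=N\setminus\{c\}$, with $c\in N_p$.
If $c$ lies in no block, then any two blocks linked by $c$ are linked by its image at the greatest level below $p$, so the link graph is unchanged.
If $c$ is equivalent to some $a\neq c$, then any two blocks linked by $c$ are linked by $a$.
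The graph is then unchanged unless $\{a,c\}$ is a block.
In that case we delete this vertex.
All its neighbors contain images of $a$ and are adjacent to one another, so the graph stays connected or becomes empty.

\step{2}{We prove {\rm(i)}.}
Fix a connected $E$ on $N$.
For connected $E'$ on $N'$, let $d(E')$ be the coefficient of $D_E$ in $f^*D_{E'}$.
Apply \eqref{eq:ord} to $I_{E'}$ on both spaces.
We find that $\sum_{E''\supset E'}d(E'')$ is $1$ if $E'\subset E|_{N'}$, and $0$ otherwise.
This system is triangular.
By Step 1, its solution is $d(E')=1$ for $E'=E|_{N'}$ and $d(E')=0$ for all other $E'$.

\step{3}{We prove {\rm(ii)}.}
In a chart from Lemma~\ref{lem:chart}, each $I_E$ is generated by some of the $t_s$.
So $\wt\bA[N]$ is locally a toric modification of that chart, and the forms $dt_s/t_s$ and $du_c^i$ are a basis of its logarithmic differentials.
Since $d\eta_c^i/t_{s(c)}=du_c^i+u_c^i\,dt_{s(c)}/t_{s(c)}$, another basis consists of all the forms $d\eta_c^i/t_{s(c)}$.

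Order each $N_p$ so that $N_p'$ comes first.
A choice of the elements $c^*$ at a point of $\bA[N']$ remains valid at any point of $\bA[N]$ above it, because inclusions of ideals persist under pullback.
Hence, up to units, the basis for $N'$ pulls back to part of the basis for $N$.
\end{proof}

\section{The moduli space of marked vertical lines}
\label{s:lines}

Take $k=\bC$, $\Lambda=\{1<2\}$, and the linear diagram $\bC^2\to\bC$.
Let $N_1\coloneqq\{1,\ldots,r\}$, and let $N_2\to N_1$ have fibers of sizes $n_i$.
We write $x_i$ for the position of a line and $y_a$ for the height of a point.
Our brackets of levels $1$ and $2$ are the 1-brackets and 2-brackets of \cite{BO}.

Let $P[N]$ and $\wt P[N]$ be the scheme-theoretic fibers of $\bA[N]$ and $\wt\bA[N]$ over $0\in\bA^N$.
By Thm.~\ref{thm:diagrams}(d), $P[N]$ represents the following \emph{functor of compatible screens}.
It assigns to $T$ the collections of invertible quotients $V_B\otimes\cO_T\to L_B$, one for each nontrivial bracket, such that $V_B\otimes\cO_T\to L_{B'}$ factors through $L_B$ whenever $B\subset B'$.

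\begin{proof}[Proof of Thm.~\ref{thm:lines}]
Lemma~\ref{lem:BO} identifies $\ol{2M}_\bn$ with $P[N]$, and we set $\wt{2M}_\bn\coloneqq\wt P[N]$.
For the type $N_1$ with no marked points, Lemma~\ref{lem:bundle} shows that $P[N_1]=\wt P[N_1]$ is Kapranov's model of $\ol M_{0,r+1}$ \cite{Ka}.
The forgetful map to it agrees with $\pi$ on the open stratum, hence everywhere.

By Lemma~\ref{lem:bundle}, $P[N]$ is projective and inherits the local properties of $\bA[N]$ given by Thm.~\ref{thm:diagrams}.
A connected congruence consists either of one block of points on a single line, or of one block of lines and any number of blocks of points over it.
In the second case the link graph is a star.
It fails to be complete exactly when there are at least two blocks of points, and this can happen exactly when $|\bn|\geq4$.
This proves (a).

Let $N'$ be a truncation containing $N_1$.
The composite $\bA[N]\to\bA[N']\to P[N']$ is flat with reduced lci fibers.
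It factors through the smooth surjection $\bA[N]\to P[N]$, so $P[N]\to P[N']$ has the same properties.
Now forget the marked points one at a time.
The last step is an isomorphism, by the first paragraph of the proof of Lemma~\ref{lem:screens}.
Each earlier step is projective of relative dimension $1$.
Its fibers are reduced curves, closed in the nodal curves of Lemma~\ref{lem:screens}, so they are nodal.
Its generic fiber is normal and rational, hence is $\bP^1$.
Since the base is normal and the map is flat, all fibers are connected of arithmetic genus $0$.
This proves (b).

Similarly, the bundle projection $\wt\bA[N_1]\to\wt P[N_1]$ satisfies (i) and (ii) of Lemma~\ref{lem:criterion}.
By Lemma~\ref{lem:semistable}, so does $\wt\bA[N]\to\wt P[N_1]$.
Both conditions descend along the smooth surjection $\wt\bA[N]\to\wt P[N]$, so $\wt P[N]\to\wt P[N_1]$ is semistable.
The rest of (c) follows from Lemmas~\ref{lem:small} and~\ref{lem:bundle}.
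\end{proof}

\subsection{The fiber over the origin}

The next lemma holds in any linear model in which $N$ is itself a nontrivial bracket.

\begin{lemma}
\label{lem:bundle}
Let $\bP\coloneqq\bP(\bA^N/\Delta_N)$.
Then $P[N]$ resp.\ $\wt P[N]$ is the blowup of $\bP$ along the product of the ideals of the subspaces $\bP(\Delta_E/\Delta_N)$, for $E$ a nontrivial bracket resp.\ a connected congruence.
The spaces $\bA[N]$ and $\wt\bA[N]$ are the pullbacks to $P[N]$ and $\wt P[N]$ of one vector bundle on $\bP$.
The bundle projections commute with the forgetful morphisms.
\end{lemma}

\begin{proof}
The blowup $\Bl_{\Delta_N}\bA^N$ is the vector bundle on $\bP$ with fiber $\Delta_N+kv$ over $[v]$.
Its fiber over $0\in\bA^N$ is the zero section, and its exceptional divisor is a subbundle of corank one.
On it, $I_E$ becomes the ideal of the exceptional divisor times the pullback of the ideal of $\bP(\Delta_E/\Delta_N)$.
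Since blowing up commutes with flat base change, the first two assertions follow.
For the same reason, every center after $\Delta_N$ in the iterated construction of $\wt\bA[N]$ is pulled back from a smooth center over $\bP$.
The projection keeps the maps to the spaces $\bP(V_E^*)$ and discards the point of $\bA^N$, so it commutes with forgetting.
\end{proof}

\begin{remark}
For a smooth morphism, Lemmas~\ref{lem:etale} and~\ref{lem:bundle} show that the fiber of $X[N]$ over a constant configuration is normal and lci, with toric singularities.
Blowing up all $\Delta_E$, as in Ulyanov's construction \cite{U}, also resolves it, since the whole arrangement is a building set.
These are the statements announced in \cite[\S4.3]{BO}, but for a larger family of diagonals.
The diagonals of \cite[\S4.1]{BO} are indexed by sets of marked points and unmarked lines.
For $\bn=(1,1,1)$ they do not detect three lines colliding while their points stay apart, so the larger family is needed to recover $\ol{2M}_\bn$.
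\tri
\end{remark}

\subsection{Comparison with the atlas of Bottman and Oblomkov}

The points of $\ol{2M}_\bn$ are the \emph{stable plane-trees} of \cite[\S3.2]{BO}, which amount to the following data, up to translations and dilations.
\begin{itemize}
\item
A stable rooted \emph{seam tree} with leaves $1,\ldots,r$, with distinct positions in $\bC$ for the children of each interior vertex.
\item
A rooted tree of \emph{components} $\alpha\cong\bC^2$, each assigned a vertex $\bar\alpha$ of the seam tree, with the root assigned to the root.
A \emph{single} component carries one vertical seam, labeled $\bar\alpha$.
A \emph{multiple} component has $\bar\alpha$ interior and carries one seam for each child of $\bar\alpha$, labeled by that child and placed at its position.
\item
Distinct \emph{special points} on the seams, at least two on a single component and at least one on a multiple component.
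A special point on a seam labeled $\sigma$ is either the attaching point of a component $\beta$ with $\bar\beta=\sigma$, or a marked point of the line $\sigma$ when $\sigma$ is a leaf.
Each element of $N_2$ occurs once as a marked point.
\end{itemize}
The variety structure is defined by gluing maps, which we recall in Step 2 below.
We use the gluing maps of all combinatorial types, an option mentioned in \cite[\S3.2]{BO}.
Those of the zero-dimensional types do not cover: for $\bn=(1,1)$ they miss the configuration with both points at the same height.

\begin{lemma}
\label{lem:BO}
There is a bijection between $\ol{2M}_\bn$ and the points of $P[N]$, under which every gluing map is an open immersion.
\end{lemma}

\begin{proof}
\step{1}{We define the bijection.}
By a \emph{vertex} $\nu$ of a plane-tree we mean a component or an interior vertex of the seam tree.
It determines a bracket $B(\nu)$ of level $2$ resp.\ $1$, consisting of the lines and marked points reached through it.
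Assign to each of these the position of the child, seam, or special point of $\nu$ through which it is reached.
This defines a functional $\phi_\nu$ on $V_{B(\nu)}$, which is nonzero by stability.

Let $B$ be a nontrivial bracket.
The vertices $\nu$ with $B(\nu)\supset B$ and $B(\nu)$ of the same level as $B$ form a path from the root.
The restriction $\phi_\nu|_{V_B}$ is nonzero exactly at the last vertex $\nu(B)$ of this path, and we call it $\phi_B$.
These screens are compatible.
For brackets of equal level this is clear.
For brackets of different levels, note that the restriction of $\phi_\alpha$ to the line coordinates is $0$ if $\alpha$ is single and is $\phi_{\bar\alpha}$ if $\alpha$ is multiple.

Conversely, take compatible screens over $\bC$.
Each $\phi_B$ is a nonconstant placement of the lines and points of $B$, up to translation and dilation.
Starting from $N_1$, group the lines by position and repeat on each group with at least two elements; this gives the seam tree.
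Starting from $B=N$, form a component whose seams and special points are the distinct positions given by $\phi_B$.
To each special point attach the bracket consisting of all points placed there and all lines on its seam.
If this bracket is trivial we have a marked point, and otherwise we repeat.
By induction, $B_1$ is the set of leaves above a vertex of the seam tree.
By compatibility, $\phi_B$ either places all these lines together or places them as $\phi_{B_1}$ does.
So we obtain a stable plane-tree.
The two constructions are inverse, because a nonzero restriction of a screen is proportional to the smaller screen.

\step{2}{We express the gluing maps in terms of screens.}
Fix a combinatorial type and a slice.
The slice places two children of each interior vertex of the seam tree at $0$ and $1$, two special points of each single component at $(0,0)$ and $(0,1)$, and one special point of each multiple component at height $0$.
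Give each vertex a scale $t_\nu$.
The scales are independent variables, except that the root component has scale $1$ and $t_\alpha=t_{\bar\alpha}$ for multiple $\alpha$.
The gluing parameters are the ratios $t_\nu/t_{\nu^-}$, where $\nu^-$ is the parent of $\nu$, and the coherences of \cite{BO} express the equalities $t_\alpha=t_{\bar\alpha}$.
Let $U$ be the spectrum of the ring generated by the gluing parameters and the unfixed positions.
The glued configuration is
\begin{align}
\label{eq:glue}
x_i=\sum_{\sigma:\,i\in B(\sigma)}t_\sigma x_i^\sigma,
\qquad
y_a=\sum_{\alpha:\,a\in B(\alpha)}t_\alpha y_a^\alpha,
\end{align}
where $\sigma$ runs over the interior vertices of the seam tree, and $x_i^\sigma,y_a^\alpha$ are the positions from Step 1.

After this substitution, $v/t_{\nu(B)}$ is regular on $U$ for each $v\in V_B$, because the terms from earlier vertices cancel.
For a line coordinate of a component $\alpha$, we also use that $t_{\bar\alpha}/t_\alpha$ is a product of gluing parameters.
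This holds because a path from $\alpha$ to a marked point passes through a multiple component over $\bar\alpha$.
On the open set $U^\circ$ where none of the functionals $v\mapsto v/t_{\nu(B)}$ vanishes, they are compatible screens and define a morphism $g\colon U^\circ\to P[N]$.

The gluing map of \cite{BO} merges each vertex with nonzero parameter into its parent.
It places objects on the merged vertex by \eqref{eq:glue}, recentered and rescaled.
So wherever it produces a stable plane-tree, the screens of that plane-tree are the functionals above, and the gluing map is a restriction of $g$.

\step{3}{The map $g$ is an open immersion.}
Let $w$ be a child or special point of $\nu$, with position or height $\xi_w$.
Starting from $w$, and again starting from $\nu$, follow the choices that the slice places at $0$ until a leaf or marked point is reached.
The difference of the two resulting coordinates is a form $\ell_w\in V_{B(\nu)}$, which \eqref{eq:glue} turns into $t_\nu\xi_w$.
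The nonzero forms $\ell_w$ are differences along spanning trees of $N_1$ and $N_2$, so they are a basis of $V_N$.

Let $\ell_\nu$ be the form $\ell_w$ for the $w$ that the slice places at $1$; for multiple $\alpha$ set $\ell_\alpha\coloneqq\ell_{\bar\alpha}$.
Then $g$ is birational, with inverse
\[
\xi_w=\ell_w/\ell_\nu,
\qquad
t_\nu/t_{\nu^-}=\ell_\nu/\ell_{\nu^-}.
\]
At each point of $g(U^\circ)$, the screen of $B(\nu)$ is nonzero on $\ell_\nu$.
So these ratios are regular there, and $g$ is an open immersion.
\end{proof}

\appendix

\section{Examples}
\label{s:examples}

\begin{example}
Take $r=2$ and $|\bn|=4$, so that $\wt{2M}_\bn$ is an iterated blowup of $\bP^3$.
There are $13$ centers of codimension $\geq2$ on which the two lines coincide, one for each partition of the points into two or three parts.
There is one more for each set of at least three points on a single line.
So $b_4=b_2=19,15,14$ for $\bn=(0,4),(1,3),(2,2)$.
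These are the coefficients of $x^4$ in the virtual Poincar\'e polynomials tabulated in \cite[App.~B]{BO}, as smallness requires.
\tri
\end{example}

\begin{example}
Let $G$ be a finite simple graph, and let $\Lambda$ consist of its vertices and edges, with each edge above its endpoints.
Put two elements at each vertex, and at each edge put one element mapping to the first element at each endpoint.
The link graphs are the induced subgraphs of $G$, so every graph occurs.

Now adjoin a least level with two elements, to which the elements at each vertex map in order.
The nonempty link graphs become the cones over the induced subgraphs of $G$.
So $X[N]$ is always Gorenstein, and it is lci exactly when $G$ is chordal.
The three conditions in Thm.~\ref{thm:diagrams}(b) are therefore distinct.
\tri
\end{example}

\begin{example}
It is not enough to assume that each map in the diagram is smooth.
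Map $\bC\times\bC^3$ to two copies of $\bC$ by $(s,v)\mapsto s$ and $(s,v)\mapsto s+f(v)$, where the polynomial $f$ has two nondegenerate critical points with the same value.
The configuration space of two distinct points with the same images is $\bC\times\{v\neq v',\ f(v)=f(v')\}$.
It has a singularity that is the product of a line and a five-dimensional ordinary double point.
Its completed local ring is factorial but not regular, so the singularity is not toric.
\tri
\end{example}

\end{document}
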